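# A short proof of attenuated tensor tomography on the unit disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Monard's theorem that a square-integrable tensor field of any order on the Euclidean unit disc can be explicitly reconstructed, up to gauge, from its attenuated X-ray transform. The attenuation is complex-valued and only assumed continuous. The proof rests on a polynomial solution of the transport equation and on two commuting projections on the boundary torus. It uses no injectivity, inversion or range theorem for any ray transform. We recover the original formulas and stability constants, and also obtain shorter formulas with no boundary correction terms.

## 1 Introduction

Let $M\subset\mathbb C$ be the closed unit disc and let $SM=M\times\mathbb S^1$, with points $(z,\lambda)$, $\lambda=e^{i\theta}$. Write $\partial_+SM$ and $\partial_-SM$ for the inward and outward halves of the torus $\partial SM$, and $\tau(z,\lambda)$ for the time at which $z+t\lambda$ leaves $M$. Given $a\in C^0(M,\mathbb C)$ and $f\in L^2(SM)$, set

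$$R_af(z,\lambda)=\int_0^{\tau(z,\lambda)}f(z+t\lambda,\lambda)\exp\Big(\int_0^ta(z+s\lambda)\,ds\Big)dt,\qquad I_af=R_af|_{\partial_+SM}.\tag{1}$$

The operator $I_a$ is the *attenuated X-ray transform*. Sums of symmetric tensor fields of order at most $m$ correspond to integrands of degree at most $m$ in $\lambda^{\pm1}$. Attenuated tensor tomography asks which part of such an integrand is determined by $I_af$, and for a way to compute that part.

Monard [10] answered both questions. He replaced $f$ by an equivalent integrand consisting of two functions and of residual terms with holomorphic or antiholomorphic coefficients, and he reconstructed each piece. His proof uses the singular value decompositions of boundary operators from [9], two unattenuated inversion formulas, the Pestov–Uhlmann commutator formula [15], and a direct evaluation of backprojection integrals.

Krishnan, Mishra and Monard [8] later treated simple surfaces with smooth attenuation. Their constructive proof imports integrating factors from [17], an existence theorem for invariant functions, and the inversion formulas of [2]. They also give a brief second proof of the description of the kernel, which relies on [14, 17] and yields no reconstruction. In the plane, other routes go through Bukhgeim's $A$-analytic functions [1, 7, 13] or, for functions, through the formulas of Novikov and Natterer [11, 12].

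We keep the plan of [10]: choose a gauge, remove the residual terms from the highest order down, and recover the last two functions. As in [10], we use holomorphic integrating factors [1, 12, 17] and a holomorphization operator, a notion due to Assylbekov, Monard and Uhlmann [2]. The simplification lies in how these tools are obtained, and it is specific to the disc.

- Holomorphization is proved first, by checking it on polynomials (Proposition 6). The integrating factor is a special case of it. This removes the need for the commutator formula, the singular value decompositions and the unattenuated inversions.
- The first integrals which detect the residual terms are symmetric functions of the two endpoints of a chord. Their averages can be read off without integration.
- The stability estimates for all orders come from one scalar recursion.
- Every step is carried out for continuous $a$ and $L^2$ integrands, whereas the last step in [10, §5.5] is written for smooth $a$.

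Several ingredients are known. The first integral $z-\lambda^2\bar z$ is classical, and is a component of the Euclidean blow-down map in [3, 4]. Polynomials were used for the unattenuated tensor transform in [6]. The action of the scattering relation on Fourier modes is exploited in [9], and by Sadiq and Tamasan [16], whose moment conditions are closely related to the boundary statement in Proposition 6. The exponential bound in Proposition 7 is Zygmund's argument for conjugate functions [18, Ch. VII].

## 2 Main results

**Spaces and notation.** The geodesic vector field and its transverse companion are the real vector fields

$$X=\lambda\partial+\lambda^{-1}\bar\partial,\qquad X_\perp=-i\lambda\partial+i\lambda^{-1}\bar\partial,$$

where $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The norm $\|\cdot\|$ is that of $L^2(SM,d^2z\,d\theta)$. On $SM$ and on $\partial SM$ we expand $u=\sum_{k\in\mathbb Z}u_k(z)\lambda^k$, and we write $u=\mathcal O_{\ge j}$ if $u_k=0$ for all $k<j$.

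For $k\ge0$, let $H_k\subset L^2(SM)$ consist of the functions having only the modes $\pm k$, and let $u_{[k]}$ be the component of $u$ in $H_k$. Put $L^2_{(m)}(SM)=H_0\oplus\dots\oplus H_m$. Let $L^2(\ker\bar\partial)$ and $L^2(\ker\partial)$ be the spaces of holomorphic and antiholomorphic functions in $L^2(M)$, and set

$$H_k^{\rm sol}=\lambda^kL^2(\ker\bar\partial)\oplus\lambda^{-k}L^2(\ker\partial),\qquad k\ge1.$$

Finally, $a_\infty=\sup|a|$, and $C_P$ is the best constant in the Poincaré inequality $\|\phi\|^2\le C_P\|\nabla\phi\|^2$ on $H_0^1(M)$.

**Gauge representatives.** Theorems 1, 2 and 3 below contain Theorems 1, 3 and 4 of [10], respectively.

**Theorem 1.** *Let $a\in C^0(M,\mathbb C)$ and $m\ge0$. Every $f\in L^2_{(m)}(SM)$ can be written as $f=(X+a)v+g$, where $v\in L^2_{(m-1)}(SM)$ has coefficients in $H^1_0(M)$, and $g$ is linear in $f$ and has the form*

$$g=g_0+X_\perp g_s+\sum_{k=1}^mr_k,\qquad g_0\in L^2(M),\quad g_s\in H^1_0(M),\quad r_k=g_{k,+}\lambda^k+g_{k,-}\lambda^{-k}\in H_k^{\rm sol}.\tag{2}$$

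*(If $m=0$, then $v=g_s=0$.) We have $I_af=I_ag$ and, with $C=4+8a_\infty^2C_P$,*

$$\begin{aligned}\|g\|^2&\le2\|f_{[0]}\|^2+(1+4a_\infty^2C_P)\|f_{[1]}\|^2&&(m=1),\\ \|g\|^2&\le4\sum_{p=0}^{m-2}C^p\|f_{[p]}\|^2+2C^{m-1}\|f_{[m-1]}\|^2+C^m\|f_{[m]}\|^2&&(m\ge2).\end{aligned}\tag{3}$$

**Uniqueness and reconstruction.** A point $(\zeta,\lambda)\in\partial SM$ has fan-beam coordinates $(\beta,\alpha)$ given by $\zeta=e^{i\beta}$ and $\lambda=-e^{i(\beta+\alpha)}$. We use the measure $d\beta\,d\alpha$, and $\partial_+SM=\{|\alpha|\le\pi/2\}$. The line through $\zeta$ with direction $\lambda$ meets $\partial M$ again at

$$\zeta'=\zeta+2\lambda\cos\alpha=-e^{2i\alpha}\zeta=-\lambda^2\bar\zeta.$$

For a boundary function $h$, let $h_\psi$ be the function on $SM$ which is constant along oriented chords and equals $h$ on $\partial_+SM$.

On $L^2(\partial SM)$, let $Sh(\zeta,\lambda)=h(\zeta',\lambda)$, let $\Pi$ be the orthogonal projection onto the modes $k\ge1$, and let $\Pi'=S\Pi S$. Our holomorphization operator is

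$$B=\tfrac12(1+S)(1+\Pi')(1-\Pi).\tag{4}$$

Boundary operators act on functions on $SM$ through their traces. Data on $\partial_+SM$ are extended by zero to $\partial_-SM$. The integrating factor is

$$w_a=U_a-(BU_a)_\psi,\qquad U_a=R_0a-\tfrac12(I_0a)_\psi,\qquad\rho_a=w_a|_{\partial_+SM}.\tag{5}$$

For complex $y$ with $|y|<1$, we also need the kernel of [10],

$$\mathcal G(y;\beta,\alpha)=\frac1{4\pi^2}\left(\frac{e^{-i\alpha}}{(1+ye^{-i(\beta+2\alpha)})^2}+\frac{e^{i\alpha}}{(1-ye^{-i\beta})^2}\right).$$

**Theorem 2.** *Let $a\in C^0(M,\mathbb C)$. Any $g$ of the form (2) is recovered from $I_ag$ by the following formulas. In particular, the representative in Theorem 1 is unique.*

*(a) For $k=m,\dots,1$, with $\mathcal I_k=I_a(g-\sum_{\ell>k}r_\ell)$,*

$$\begin{aligned}g_{k,+}(y)&=(-1)^k\int_{\partial_+SM}e^{-\overline{\rho_{\bar a}}}\,\mathcal I_k\,e^{-ik(\beta+\alpha)}\,\mathcal G(y;\beta,\alpha)\,d\beta\,d\alpha,\\ g_{k,-}(y)&=(-1)^k\int_{\partial_+SM}e^{-\rho_a}\,\mathcal I_k\,e^{ik(\beta+\alpha)}\,\overline{\mathcal G(y;\beta,\alpha)}\,d\beta\,d\alpha.\end{aligned}\tag{6}$$

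*(b) Let $\mathcal I=I_a(g-\sum_{\ell\ge1}r_\ell)$, and put*

$$D^+=e^{w_a}\big(B(e^{-\rho_a}\mathcal I)\big)_\psi,\qquad D^-=\overline{e^{w_{\bar a}}\big(B(e^{-\rho_{\bar a}}\overline{\mathcal I})\big)_\psi}.$$

*Then, with derivatives taken in the sense of distributions,*

$$g_0=-\partial D^+_{-1}-\bar\partial D^-_1-\frac a2(D_0^++D_0^-),\qquad g_s=-\frac i2(D^+_0-D^-_0).\tag{7}$$

*(c) The function $w_a$ is the integrating factor of [10]. Define $\mathcal D^\pm$ like $D^\pm$, with $B$ replaced by the operator $\vec{\mathcal B}$ of [10], recalled in (17). Then the functions $g_\pm=\mp i(\mathcal I-\mathcal D^\pm|_{\partial SM})_0$ are constant, and*

$$\begin{aligned}g_0&=-\partial\mathcal D^+_{-1}-\bar\partial\mathcal D^-_1-\frac a2\big(\mathcal D^+_0+\mathcal D^-_0+i(g_+-g_-)\big),\\ g_s&=\frac12(g_++g_-)-\frac i2(\mathcal D_0^+-\mathcal D_0^-).\end{aligned}\tag{8}$$

**Remark 1.** Parts (a) and (b) form a complete reconstruction. Part (c) only translates (7) into the formulas printed in [10]. There, $g_\pm$ are extended into $M$ by Cauchy integrals, which reproduce these constants.

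**Theorem 3.** *If $f\in L^2_{(m)}(SM)$ and $I_af=0$, then $f=(X+a)v$ for some $v\in L^2_{(m-1)}(SM)$ with coefficients in $H^1_0(M)$.*

**Outline.** Section 3 contains two elementary lemmas, on first integrals and on polynomial solutions. Section 4 proves Theorem 1 and deduces Theorem 3 from Theorem 2. Section 5, which uses only the decomposition (13) from Section 4, proves Theorem 2. The outside facts we use are textbook ones, chiefly the Bergman kernel and the Hardy space of the disc [5, 18].

## 3 Preliminaries

### 3.1 The boundary torus and first integrals

The monomials $\zeta^p\lambda^k$, $p,k\in\mathbb Z$, form an orthogonal basis of $L^2(\partial SM)$, and

$$S(\zeta^p\lambda^k)=(-1)^p\zeta^{-p}\lambda^{k+2p}.\tag{9}$$

Thus $S$ is a unitary involution. The projection $\Pi$ keeps the monomials with $k\ge1$, and $\Pi'$ keeps those with $k+2p\ge1$. In particular, $\Pi$ and $\Pi'$ commute.

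The fiberwise Hilbert transform $H$ multiplies the $k$-th mode by $-i\operatorname{sgn}k$, with $\operatorname{sgn}0=0$. Both $H$ and $S$ map real functions to real functions. If $u,v$ are square-integrable on almost every fiber, convolving their Fourier coefficients gives

$$u=\mathcal O_{\ge0},\quad v=\mathcal O_{\ge0}\quad\Longrightarrow\quad uv=u_0v_0+\mathcal O_{\ge1}.\tag{10}$$

**Lemma 4.**

*(i) If $F$ is a symmetric polynomial in two variables, then $F(\zeta,\zeta')_\psi=F(z,0)+\mathcal O_{\ge1}$.*

*(ii) If $h\in L^2(\partial SM)$ and $Sh=\Pi h=h$, then $h_\psi=\mathcal O_{\ge1}$.*

*Proof.* (i) The functions $\xi=z-\lambda^2\bar z$ and $-\lambda^2$ are constant along chords, and their traces are $\zeta+\zeta'$ and $\zeta\zeta'$. Write $F(\zeta,\zeta')=Q(\zeta+\zeta',\zeta\zeta')$ with $Q$ a polynomial. Then $F(\zeta,\zeta')_\psi=Q(z-\lambda^2\bar z,-\lambda^2)$. This is a polynomial in $\lambda$ with constant term $Q(z,0)=F(z,0)$.

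(ii) We have $h=\frac12(1+S)\Pi\Pi'h$. So $h$ lies in the closed span of the functions $(1+S)\zeta^p\lambda^k=\lambda^k(\zeta^p+\zeta'^p)$ with $k\ge1$ and $k+2p\ge1$. By (9), those with $p\ge0$ suffice. Now apply (i) and the $L^2$-continuity of $h\mapsto h_\psi$, which follows from (11) below. ∎

### 3.2 Transport equations

Parametrizing $SM$ by chords gives Santaló's formula

$$\int_{SM}f\,d^2z\,d\theta=\int_{\partial_+SM}I_0f\,\cos\alpha\,d\beta\,d\alpha.\tag{11}$$

A chord has length $2\cos\alpha$. Hence (11) and the Cauchy–Schwarz inequality show that $R_a$, $I_a$ and $h\mapsto h_\psi$ are bounded between the relevant $L^2$ spaces.

The function $u=R_af$ solves $(X+a)u=-f$ along almost every chord, and hence in distributions. Its trace, given by its values at the ends of chords, is $I_af$ extended by zero. If $v$ has finite degree and coefficients in $H^1_0(M)$, then

$$R_a(X+a)v=-v,\qquad I_a(X+a)v=0.\tag{12}$$

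For coefficients in $C_c^\infty$ this is the fundamental theorem of calculus, and the general case follows by density.

Let $\mathcal P$ be the space of polynomials in $z,\bar z,\lambda$. It is dense in $\{b\in L^2(SM):b=\mathcal O_{\ge0}\}$.

**Lemma 5.** *For each $b\in\mathcal P$ there is $q\in\lambda\mathcal P$ with $Xq=-b$.*

*Proof.* Since $z=\xi+\lambda^2\bar z$, the space $\mathcal P$ is spanned by the products $\xi^j\bar z^n\lambda^k$ with $j,n,k\ge0$. As $X\xi=0$ and $X\bar z=\lambda^{-1}$, we have $X(\xi^j\bar z^{n+1}\lambda^{k+1})=(n+1)\xi^j\bar z^n\lambda^k$. ∎

## 4 Gauges and kernel. Proofs of Theorems 1 and 3

Put $\kappa=2a_\infty\sqrt{C_P}$, so that $C=4+2\kappa^2$. For $\phi\in H^1_0(M)$, integration by parts gives $\|\partial\phi\|=\|\bar\partial\phi\|=\frac12\|\nabla\phi\|$. Therefore $\|a\phi\|\le\kappa\|\partial\phi\|$, and the spaces $\partial H^1_0$ and $\bar\partial H^1_0$ are closed. Weyl's lemma identifies their orthogonal complements:

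$$L^2(M)=\partial H_0^1\oplus L^2(\ker\bar\partial)=\bar\partial H^1_0\oplus L^2(\ker\partial).\tag{13}$$

*Proof of Theorem 1.* Let $k\ge1$ and let $v\in H_{k-1}$ have coefficients in $H^1_0$. Split $Xv=X_+v+X_-v$ with $X_+v\in H_k$ and $X_-v\in H_{k-2}$, where $H_{-1}=\{0\}$. For $k\ge2$ and $v=\phi\lambda^{k-1}+\chi\lambda^{1-k}$, this reads

$$X_+v=\lambda^k\partial\phi+\lambda^{-k}\bar\partial\chi,\qquad X_-v=\lambda^{k-2}\bar\partial\phi+\lambda^{2-k}\partial\chi.$$

For every $k\ge1$ we thus have $\|av\|\le\kappa\|X_+v\|$ and $\|X_-v\|\le\sqrt2\|X_+v\|$.

By (13), each $f\in H_k$ is an orthogonal sum $f=X_+v+r$, with $v$ as above and both terms linear in $f$. Here $r\in H_k^{\rm sol}$ if $k\ge2$, and $r\in X_\perp H^1_0\oplus H_1^{\rm sol}$ if $k=1$. For $k=1$ we have used

$$\lambda\partial\phi+\lambda^{-1}\bar\partial\chi=X\tfrac{\phi+\chi}2+X_\perp\tfrac{i(\phi-\chi)}2,$$

together with $XH^1_0\perp X_\perp H^1_0$, which follows by polarizing $\|\partial\phi\|=\|\bar\partial\phi\|$.

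Since $f=(X+a)v+r-(av+X_-v)$, we define a linear map $T$ recursively by

$$T=\mathrm{Id}\ \text{ on }H_0,\qquad Tf=r-T(av+X_-v)\ \text{ on }H_k.$$

By induction on $m$, for $f\in L^2_{(m)}(SM)$ the function $g=Tf$ has the form (2), and $f-g$ has the required form. Then $I_af=I_ag$ by (12).

Let $t_k$ be the norm of $T$ on $H_k$, so that $t_{-1}=0$ and $t_0=1$. The term $T(av+X_-v)$ has degree less than $k$, so it is orthogonal to $r$. Since $\|f\|^2=\|r\|^2+\|X_+v\|^2$, we obtain

$$t_k\le\max\big(1,\ \kappa t_{k-1}+\sqrt2\,t_{k-2}\big).$$

Set $\mu=\sqrt{3C/5}$. Then $\kappa\mu+\sqrt2\le\frac13\mu^2+\frac34\kappa^2+\sqrt2\le\mu^2$, so $t_k\le\mu^k$ and $\|g\|\le\sum_p\mu^p\|f_{[p]}\|$. For $m\ge2$, the Cauchy–Schwarz inequality now gives (3), because

$$\tfrac14\sum_{p=0}^{m-2}\big(\tfrac35\big)^p+\tfrac12\big(\tfrac35\big)^{m-1}+\big(\tfrac35\big)^m=\tfrac58+\tfrac{19}{40}\big(\tfrac35\big)^{m-1}<1.$$

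For $m=1$, write $f_{[1]}=Xv+r$. Then $g=(f_0-av)+r$ and $\|Xv\|^2=2\|\partial v\|^2$. Hence $\|g\|^2\le2\|f_0\|^2+\kappa^2\|Xv\|^2+\|r\|^2$, which implies (3). ∎

**Remark 2.** Suppose $f$ has infinitely many modes and $\|f\|_C^2:=\sum_pC^p\|f_{[p]}\|^2<\infty$. The bound $t_p\le\mu^p$ shows that $g=\sum_pTf_{[p]}$ converges, with $\|g\|^2\le\frac52\|f\|_C^2$ and $I_ag=I_af$. The summands in (2) range over closed, mutually orthogonal spaces, so $g$ has the form (2) with $m=\infty$. This gives [10, Theorem 2].

*Proof of Theorem 3.* Write $f=(X+a)v+g$ as in Theorem 1. Then $I_ag=0$, so $g=0$ by Theorem 2. ∎

## 5 Reconstruction. Proof of Theorem 2

### 5.1 Holomorphization

By (4), $SB=B$, so $(Bh)_\psi$ has trace $Bh$ on all of $\partial SM$. If $Sh=\pm h$, then

$$2Bh=(1+\Pi')(1-\Pi)h\pm(1+\Pi)(1-\Pi')h.$$

Consequently

$$Bh=\begin{cases}0&\text{if }\Pi h=h,\\ h-\Pi\Pi'h&\text{if }Sh=h,\\ -(1+S)\Pi h&\text{if }Sh=-h.\end{cases}\tag{14}$$

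**Proposition 6.** *Let $u=R_0b+h_\psi$, where $h\in L^2(\partial_+SM)$, $b\in L^2(SM)$ and $b=\mathcal O_{\ge0}$. Then $u-(Bu)_\psi=\mathcal O_{\ge1}$, both on $SM$ and on $\partial SM$.*

*Proof.* The function $u-(Bu)_\psi$ and its trace depend continuously on $b$ in $L^2$, so we may assume $b\in\mathcal P$. Take $q$ from Lemma 5. Then $u-q$ is constant along chords, so $u=q+\tilde h_\psi$ with $\tilde h=S\tilde h\in L^2(\partial SM)$. Since $q=\mathcal O_{\ge1}$, the first two lines of (14) give

$$u-(Bu)_\psi=q+(\Pi\Pi'\tilde h)_\psi.$$

The function $\Pi\Pi'\tilde h$ is fixed by $S$ and by $\Pi$. This proves the claim on $\partial SM$, and Lemma 4(ii) proves it on $SM$. ∎

### 5.2 Integrating factors

The function $U_a$ in (5) is half the difference of the integrals of $a$ from $z$ to $\partial M$ in the directions $\lambda$ and $-\lambda$. So $|U_a|\le a_\infty$, $U_a$ is odd in $\lambda$, and its trace satisfies $SU_a=-U_a$. Oddness gives $\Pi U_a=\frac12(1+iH)U_a$, and the last line of (14) yields

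$$w_a=U_a+iN_a,\qquad N_a=\tfrac12\big((1+S)HU_a\big)_\psi.\tag{15}$$

The map $a\mapsto w_a$ is complex-linear, and $\operatorname{Re}w_a=U_a$ when $a$ is real. Proposition 6 with $b=a$ shows that $w_a=\mathcal O_{\ge1}$ on $SM$ and on $\partial SM$. Since $H$ does not preserve boundedness, exponentiating $w_a$ requires an estimate.

**Proposition 7.** *On $SM$ and on $\partial SM$, the integrals $\int_0^{2\pi}|e^{\pm w_a}|^2d\theta$ are essentially bounded in $z$, and $e^{\pm w_a}=1+\mathcal O_{\ge1}$.*

*Proof.* As $w_{-a}=-w_a$, it is enough to treat $e^{w_a}$.

Let $p$ be a polynomial in $z,\bar z$, and take $q$ from Lemma 5 with $Xq=-p$. On $\partial SM$, the function $U_p-q$ is fixed by $S$, so $U_p=\frac12(1-S)q$ there. Thus $BU_p$ is a trigonometric polynomial, and $w_p$ is bounded.

By the Weierstrass theorem, $a=a_1+p+ia_2$ with $p$ a polynomial, $a_1,a_2$ real and continuous, and $|a_2|\le\frac12$. Then $w_a=G+F$, where $G=w_{a_1}+w_p$ and $F=iw_{a_2}$ satisfy

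$$\operatorname{Re}G\le c,\qquad|\operatorname{Im}F|\le\tfrac12$$

for some constant $c$. For almost every $z$ in $M$, and for almost every $z$ in $\partial M$, the Poisson extensions of $F$ and $G$ to $|\lambda|<1$ are holomorphic, vanish at $\lambda=0$, and obey the same bounds. On each circle $|\lambda|=r<1$, the mean value property gives

$$\int_0^{2\pi}|e^{G+F}|^2d\theta\le e^{2c}\int_0^{2\pi}|e^{2F}|\,d\theta\le\frac{e^{2c}}{\cos1}\operatorname{Re}\int_0^{2\pi}e^{2F}d\theta=\frac{2\pi e^{2c}}{\cos1}.$$

So $e^{G+F}$ lies in the Hardy space $H^2$ of the disc, with norm bounded independently of $z$. Its value at the origin is $1$, and its radial limit is $e^{w_a}$. ∎

If $f\in L^2_{(m)}(SM)$, then $\sup_\lambda|f|\in L^2(M)$, so $e^{-w_a}f\in L^2(SM)$ by Proposition 7. Along almost every chord, (5) gives $w_a(z+t\lambda,\lambda)=w_a(z,\lambda)-\int_0^ta(z+s\lambda)\,ds$. Inserting this in (1), we obtain

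$$e^{-w_a}R_af=R_0(e^{-w_a}f),\qquad e^{-\rho_a}I_af=I_0(e^{-w_a}f)\in L^2(\partial_+SM).\tag{16}$$

In particular, the expressions in Theorem 2 are well defined.

### 5.3 Reconstruction of the residual terms

*Proof of Theorem 2(a).* Fix $|y|<1$. Using $\zeta'=-e^{2i\alpha}\zeta$, we find

$$\frac{\overline{\mathcal G(y;\beta,\alpha)}}{\cos\alpha}=\frac1{2\pi^2(\zeta-\zeta')}\left(\frac{\zeta}{(1-\bar y\zeta)^2}-\frac{\zeta'}{(1-\bar y\zeta')^2}\right)=\frac1{2\pi^2}\sum_{j\ge0}(j+1)\bar y^j\,\frac{\zeta^{j+1}-\zeta'^{\,j+1}}{\zeta-\zeta'}.$$

The last quotient is a symmetric polynomial, bounded by $j+1$ on the torus, so the series converges uniformly. By Lemma 4(i), the bounded function $K_y=(\overline{\mathcal G}/\cos\alpha)_\psi$ satisfies

$$K_y=\frac1{2\pi^2(1-\bar yz)^2}+\mathcal O_{\ge1}.$$

Let $f=g-\sum_{\ell>k}r_\ell$ and $b=e^{-w_a}\lambda^kf$. Since $\lambda^kf=\mathcal O_{\ge0}$, Proposition 7 and (10) give $b=f_{-k}+\mathcal O_{\ge1}$. Applying (16), (11) and (10) in turn,

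$$\int_{\partial_+SM}e^{-\rho_a}\,\mathcal I_k\,\lambda^k\,\overline{\mathcal G}\,d\beta\,d\alpha=\int_{SM}b\,K_y\,d^2z\,d\theta=\frac1\pi\int_M\frac{f_{-k}(z)}{(1-\bar yz)^2}\,d^2z.$$

The kernel on the right is the conjugate of the Bergman kernel. The right side is therefore the value at $y$ of the orthogonal projection of $f_{-k}$ onto $L^2(\ker\partial)$.

Now $f_{-k}=g_{k,-}$ if $k\ge2$, and $f_{-1}=g_{1,-}+i\bar\partial g_s$. By (13), the projection equals $g_{k,-}$ in both cases. As $\lambda^k=(-1)^ke^{ik(\beta+\alpha)}$, this is the second formula in (6). The first follows by applying the second to $(\bar a,\bar g)$ and conjugating. ∎

### 5.4 Reconstruction of $g_0$ and $g_s$

*Proof of Theorem 2(b).* Let $u=R_a(g_0+X_\perp g_s)$. A change of gauge removes the negative mode of the source:

$$f^+:=g_0+X_\perp g_s-i(X+a)g_s=g_0-iag_s-2i\lambda\partial g_s=\mathcal O_{\ge0}.$$

By (12), $R_af^+=u+ig_s$ and $I_af^+=\mathcal I$. By (16), $e^{-w_a}(u+ig_s)=R_0(e^{-w_a}f^+)$, and this function has trace $e^{-\rho_a}\mathcal I$. Since $e^{-w_a}f^+$ is square-integrable and $\mathcal O_{\ge0}$, Proposition 6 gives

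$$e^{-w_a}(u+ig_s)-\big(B(e^{-\rho_a}\mathcal I)\big)_\psi=\mathcal O_{\ge1}.$$

Multiply by $e^{w_a}$ and use (10) to get $u+ig_s-D^+=\mathcal O_{\ge1}$. The same argument for $(\bar a,\bar g)$ gives $\bar u+i\overline{g_s}-\overline{D^-}=\mathcal O_{\ge1}$. Reading off the modes $0$ and $-1$ of these two relations, we find

$$u_0\pm ig_s=D_0^\pm,\qquad u_{-1}=D^+_{-1},\qquad u_1=D_1^-.$$

The first pair of equations gives the formula for $g_s$, as well as $u_0=\frac12(D_0^++D_0^-)$. The zeroth mode of $(X+a)u=-g_0-X_\perp g_s$ is

$$g_0=-\partial u_{-1}-\bar\partial u_1-au_0,$$

which completes (7). Parts (a) and (b) determine every term of (2) from $I_ag$, and uniqueness follows. ∎

### 5.5 Comparison with the original formulas

We recall the definitions of [10]. Let $A_\pm$ extend a function from $\partial_+SM$ to $\partial SM$ so that $SA_\pm=\pm A_\pm$. Then $A_\pm A_\pm^*=1\pm S$. Let $E_+$ and $E_-$ be the projections onto even and odd modes, which commute with $S$ by (9). Set

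$$P_\pm^*=-A_+^*HE_\pm A_-,\qquad C_+=\tfrac12A_-^*HE_+A_-,\qquad P^\dagger=\tfrac14P_-^*+\tfrac14P_+^*(1-12C_+^2),$$

$$\vec{\mathcal B}h=\tfrac12\big[(1-iH)h+i(1+iH)A_+P^\dagger A_-^*(1-iH)h\big]\big|_{\partial_+SM}.\tag{17}$$

The integrating factor of [10] is $-\frac i4(1+iH)(P_-^*I_0a)_\psi$.

*Proof of Theorem 2(c).* The trace of $U_a$ is the odd function $\frac12A_-I_0a$. So (15) gives $N_a=-\frac14(P_-^*I_0a)_\psi$ and $\rho_a=\frac12I_0a-\frac i4P_-^*I_0a$. For real $a$ we have $iN_a=\frac12(w_a-\overline{w_a})$ with $w_a=\mathcal O_{\ge1}$, hence $w_a=(1+iH)iN_a$. By linearity this holds for complex $a$, so the two integrating factors agree.

Next put $\sigma=iH$ and $\sigma'=S\sigma S$. They multiply $\zeta^p\lambda^k$ by $\operatorname{sgn}k$ and $\operatorname{sgn}(k+2p)$, respectively. The definitions give

$$A_+P_\pm^*=i(\sigma-\sigma')E_\pm A_-,\qquad A_-C_+=-\tfrac i2(\sigma+\sigma')E_+A_-.$$

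Suppose $Sh=h$. Then $A_-A_-^*(1-\sigma)h=-(\sigma-\sigma')h$, and so

$$iA_+P^\dagger A_-^*(1-\sigma)h=\tfrac14(\sigma-\sigma')^2\big(1+3(\sigma+\sigma')^2E_+\big)h.$$

This multiplier is $0$ on monomials where the two signs agree. It is $1$ on all others: either the signs are opposite, or exactly one vanishes, in which case $k$ is even. Therefore, on $\partial_+SM$,

$$\vec{\mathcal B}h=h-\tfrac12(1+\sigma)\mathbf 1_{\{\sigma=\sigma'\}}h=Bh-\tfrac12\langle h\rangle,$$

where $\langle h\rangle$ is the mean of $h$ over the torus. The identity $\vec{\mathcal B}h=Bh-\frac12\langle h\rangle$ also holds when $\Pi h=h$, since all its terms then vanish.

Now take $h=e^{-\rho_a}\mathcal I$, the trace of $R_0(e^{-w_a}f^+)$. By Proposition 6, $h=Bh+(h-Bh)$ is a sum of functions of these two kinds. With $c=\frac12\langle h\rangle$, we conclude that $\mathcal D^+=D^+-ce^{w_a}$. On $\partial SM$, Proposition 7 and (10) then give

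$$\mathcal I-\mathcal D^+=e^{w_a}(h-Bh+c)=c+\mathcal O_{\ge1}.$$

Thus $g_+=-ic$ is constant. Repeating the argument for $(\bar a,\bar g)$ and conjugating, we see that $g_-$ is constant too, and that

$$D_0^\pm=\mathcal D_0^\pm\pm ig_\pm,\qquad D^\pm_{\mp1}=\mathcal D^\pm_{\mp1}.$$

Substituting these into (7) gives (8). ∎
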